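# The Idylliq Model of Quarkyonic Matter for Any Nucleon Wavefunction and Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Idylliq model of Quarkyonic matter has been solved analytically for one momentum distribution of quarks in the nucleon, the Yukawa distribution. Here its equilibrium state is characterized exactly for any distribution and temperature. It is shown that the familiar ground state, with a flat quark Fermi sea and a nucleon occupation $1/N_c^3$ beneath one shell, never occurs if quarks are exponentially localized in the nucleon. Instead there are finitely many full nucleon shells separated by empty gaps. Their number grows without bound with density, and the third law of thermodynamics holds. The high density equation of state is nevertheless universal. For a Gaussian nucleon, the first Quarkyonic phase is found in closed form. At large quark Fermi momentum $R$ there are at least $cR^{4/3}$ shells, and the bulk of the quark sea is filled to accuracy $\exp(-cR^{2/3})$. The Yukawa model is also solved at nonzero temperature, where its sound velocity is finite.

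## I. Introduction

In Quarkyonic matter, quarks fill a Fermi sea while the excitations near its surface remain confined [1]. The resulting shell of nucleons in momentum space [2] follows from quark saturation [3] in the Idylliq model of Fujimoto, Kojo and McLerran [4]. McLerran's lectures [5] present this model and its zero temperature solution for a Yukawa distribution of quarks in the nucleon. Among their closing questions are what other distributions give, whether the $1/k$ singularity of the Yukawa form is an artifact, and how to include temperature. This paper addresses these three questions within the model.

The first part derives what is common to all distributions. The second part treats nucleons with exponentially localized quarks, and shows that their ground state differs qualitatively from the Yukawa solution.

## II. Matter with an Arbitrary Distribution of Quarks in the Nucleon

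The questions for this part are

1. What is the equilibrium state for a given distribution and temperature?
2. Which of its properties do not depend on the distribution?
3. What does temperature do to the singular sound velocity?

The authors of Ref. [4] expected quark saturation, an under-occupied nucleon sea and a shell to be universal. Their two-step nucleon distribution has since been used as an ansatz with Gaussian wavefunctions [6]. The onset of saturation at finite temperature was found in Ref. [7]. Bluhm, Fujimoto and Nahrgang [8] observed that the $1/N_c^3$ plateau carries entropy at $T=0$, and changed the counting of states to remove it.

The closest work is that of Nowak [9], again for the Yukawa distribution. He treats the model as a linear program, proves that the solution of Ref. [4] is the minimum in neutron matter, and uses Fermi functions with Lagrange multipliers as a numerical regularization. Section II A extends this multiplier formulation to arbitrary distributions as a basis for the later results.

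### A. The Model and its Pauli Potential

Let the kernel $K(k)$ be any rotationally symmetric probability density for the momentum of a quark in a nucleon at rest. The quark and nucleon occupations are related by

$$f_q(k)=\int d^3p\,K(k-p/N_c)f_N(p),\qquad 0\le f_q,f_N\le1 .\tag{1}$$

I take $N_c\ge2$ and introduce

$$x=\frac p{N_c},\quad h=N_c^3,\quad \rho(x)=hf_N(N_cx),\quad m=\frac{M_N}{N_c},\quad\mu=\frac{\mu_B}{N_c},\quad\tau=\frac T{N_c}.$$

Also $e(x)=\sqrt{x^2+m^2}$, and $R=\sqrt{\mu^2-m^2}$ is the Fermi momentum of free quarks. Then $f_q=K*\rho$, and the $1/N_c^3$ plateau is $\rho=1$. Integrals without a measure are over three dimensional momentum space.

I call $\rho$ admissible if it has finite energy, $0\le\rho\le h$ and $K*\rho\le1$. At finite temperature I define the model by the ordinary nucleon entropy, $S(f)=-f\ln f-(1-f)\ln(1-f)$, and omit antibaryons. For symmetric matter, $n_B=4\int\rho/(2\pi)^3$ and $P=4N_c\Pi/(2\pi)^3$, where

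$$\Pi=\max_{\rho\ \rm admissible}J[\rho],\qquad J[\rho]=\int\big[(\mu-e)\rho+\tau hS(\rho/h)\big].\tag{2}$$

Since $J$ is concave, this is equivalent to minimizing the free energy at fixed density.

*A maximum exists. There is a finite, rotationally symmetric measure $\nu\ge0$, with Pauli potential $U=K*\nu$, such that every maximizer obeys*

$$f_q=1\ \text{ on the support of }\nu,\tag{3}$$

$$\rho=\frac h{1+e^{(e+U-\mu)/\tau}} .\tag{4}$$

*At $\tau=0$, Eq. (4) means that $\rho=h$ where $e+U<\mu$ and $\rho=0$ where $e+U>\mu$. Conversely, an admissible $\rho$ that obeys these equations for some finite $\nu\ge0$ is a maximizer.*

To prove this, let $\Gamma(z)=h\tau\ln(1+e^{z/\tau})$, or $h\max(z,0)$ at $\tau=0$. This is the maximum of $z\rho+\tau hS(\rho/h)$ over $0\le\rho\le h$. For admissible $\rho$ and any finite $\nu\ge0$,

$$J[\rho]\le J[\rho]+\int(1-f_q)\,d\nu\le\int d\nu+\int\Gamma(\mu-e-U)\equiv D[\nu].\tag{5}$$

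The two inequalities are equalities exactly when Eqs. (3) and (4) hold. This proves the converse.

For existence, note that $J[\rho]+\frac12\int e\rho\le\int\Gamma(\mu-e/2)$. A maximizing sequence therefore has bounded energy and is bounded in $L^2$. By Fatou's lemma, the admissible $\rho$ with $J$ above a given value form a closed set in $L^2$. This set is convex, so a weak limit of the sequence is a maximizer.

The multiplier theorem for convex programs [10] says that, if the constraint is satisfied strictly at some point, there is a positive linear functional for which the unconstrained supremum of the Lagrangian equals the constrained maximum. Here $K*\rho-1$ is a continuous function with a limit at infinity, and it equals $-1$ for $\rho=0$. The functional is thus a finite measure $\nu$ on momentum space with the point at infinity added. At a maximizer $\int(1-f_q)d\nu=0$ and $f_q(\infty)=0$, so that point carries no weight. Hence $D[\nu]=\Pi$. Since $D$ is convex, we may average $\nu$ over rotations. Equation (5) is then an equality for every maximizer, which completes the proof.

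For $\tau>0$, Eq. (4) shows that the maximizer is unique.

### B. The Universal Equation of State

Suppose that $\lambda^2=\int k^2K$ is finite. Define $F(s)=\sqrt{s+m^2}$ for $s\ge0$ and $F(s)=m+s/2m$ for $s<0$. Put

$$\tilde e(k)=F(k^2-\lambda^2),\qquad \gamma(z)=\max_{0\le r\le1}\big[zr+\tau hS(r/h)\big].$$

*For every kernel with finite $\lambda$, at every temperature and chemical potential,*

$$\Pi_0\equiv\int\gamma(\mu-e)\ \le\ \Pi\ \le\ \int\gamma(\mu-\tilde e)\equiv\Pi_1 .\tag{6}$$

For the lower bound, take $\rho_0=\min\{1,\,h/(1+e^{(e-\mu)/\tau})\}$. It is admissible for any kernel because $\rho_0\le1$, and $J[\rho_0]=\Pi_0$.

For the upper bound, use Jensen's inequality twice. Since $F$ is concave, $K*\tilde e\le e$, and so $\int e\rho\ge\int\tilde ef_q$. Since $S$ is concave, $\int S(\rho/h)\le\int S(f_q/h)$. Together with $\int\rho=\int f_q$, this gives

$$J[\rho]\le\int\big[(\mu-\tilde e)f_q+\tau hS(f_q/h)\big]\le\Pi_1 .\tag{7}$$

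At large momentum $e-\tilde e\simeq\lambda^2/2e$. The slope $\gamma'(z)$ is one for $z>0$ and falls exponentially as $z\to-\infty$, or vanishes for $z<0$ if $\tau=0$. At fixed $\tau$ and large $R$ we therefore have

$$\Pi_0\simeq\frac\pi3R^4,\qquad\Pi_1-\Pi_0\simeq\pi\lambda^2R^2 .\tag{8}$$

At $T=0$, $\Pi_0$ describes free quarks of mass $m$. The pressure is never below theirs, and asymptotically exceeds it by a fraction of at most $3\lambda^2/R^2$.

The same bounds control the distributions. At $T=0$ the second inequality in Eq. (7) has the remainder $\int|\mu-\tilde e|\,|f_q-\theta(\mu-\tilde e)|$, which for a maximizer is at most $\Pi_1-\Pi_0$. Outside a layer of fixed thickness around $|k|=R$, the weight $|\mu-\tilde e|$ is bounded below. Hence

$$\int\big|f_q-\theta(R-|k|)\big|=O(R^2),\tag{9}$$

which is small compared with the volume of the sea.

For $T>0$, use $S''\le-4$ along the segment from the maximizer $\rho$ to $\rho_0$. This gives $J[\rho]-J[\rho_0]\ge(2\tau/h)\int(\rho-\rho_0)^2$. Since $\rho_0=1$ for $|x|<R$,

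$$\int_{|x|<R}(\rho-1)^2\le\frac h{2\tau}(\Pi_1-\Pi_0)=O(R^2).\tag{10}$$

At any fixed nonzero temperature, the $1/N_c^3$ plateau therefore emerges in mean square at high density. Equations (6), (9) and (10) are the sense in which the picture of Ref. [4] is universal.

### C. The Yukawa Model at Finite Temperature

Let $K=Y/4\pi\Lambda^2$, with $Y(r)=e^{-r/\Lambda}/r$ and $r$ the modulus of the momentum, so that $(1-\Lambda^2\nabla^2)K=\delta$. The free nucleon gas has its largest $f_q$ at the origin, and it is the solution as long as $f_q(0)\le1$. Beyond this point $\mu_*\equiv\mu+\tau\ln(h-1)$ exceeds $m$.

*For $\tau>0$ the saturated state is*

$$\rho=1\quad(r\le a),\qquad\rho=\frac h{1+e^{(e+AY-\mu)/\tau}}\quad(r\ge a),\tag{11}$$

*where the two constants are fixed by*

$$e(a)+AY(a)=\mu_*,\qquad I\equiv\int_{r>a}(\rho-1)Y=0 .\tag{12}$$

Use the first condition to eliminate $A$. As $a\to0$, $I$ tends to $4\pi\Lambda^2[f_q^{\rm free}(0)-1]>0$. When $e(a)=\mu_*$ we have $A=0$ and $I<0$. A root with $A>0$ lies in between.

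For $k<r$, the angular average of $Y(|k-x|)$ is $Y(r)\sinh(k/\Lambda)/(k/\Lambda)$. Thus $I=0$ makes $f_q=1$ throughout $k\le a$. It also requires $\rho>1$ somewhere. Since $e+AY$ is convex, its slope at $a$ must be negative, and $\rho>1$ precisely on one interval $a<r<b$.

Now set $U=\mu_*-e$ inside $a$ and $U=AY$ outside, so that Eq. (4) holds. The measure $\nu=(1-\Lambda^2\nabla^2)U$ has density $U+\Lambda^2\nabla^2e>0$ inside $a$ and vanishes outside. On the sphere $r=a$ it has surface density $-\Lambda^2(e+AY)'(a)>0$. Hence $\nu\ge0$ and Eq. (3) holds.

It remains to check that $u=1-f_q\ge0$. This function obeys $\Lambda^2(ru)''=ru+r(\rho-1)$, with $u=u'=0$ at $a$. It is therefore positive on $(a,b]$. Beyond $b$ the same equation forbids a negative minimum of $ru$, while $u\to1$ at infinity. This proves the claim.

Because $\rho(a)=1$, no boundary terms arise when $I$ or $n_B$ is differentiated. The Jacobian of Eq. (12) in $(a,A)$ is then triangular and nonsingular. With $\Omega=\rho(1-\rho/h)$ and all integrals over $r>a$, differentiation gives

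$$\frac{\partial n_B}{\partial\mu_B}=\frac4{(2\pi)^3T}\left[\int\Omega-\frac{(\int\Omega Y)^2}{\int\Omega Y^2}\right].\tag{13}$$

The bracket is strictly positive by the Cauchy–Schwarz inequality. This remains true at the onset, $a\to0$, since $Y^2$ is integrable. The isothermal sound velocity, $v_s^2=n_B/(\mu_B\,\partial n_B/\partial\mu_B)$, is therefore finite at every $T>0$.

## III. Matter Made of Nucleons with Confined Quarks

### A. Introduction

The Fourier transform $\hat K(z)$ is the overlap of the nucleon wavefunction with a copy in which one quark is displaced by $z$. Let $\xi$ be the position of that quark relative to the others. If $e^{\kappa|\xi|}\Psi$ is square integrable for some $\kappa>0$, the Cauchy–Schwarz inequality gives

$$|\hat K(z)|\le Ce^{-\kappa|z|}.\tag{14}$$

I call such kernels confining. They include the Gaussian, the relativistic oscillator kernel of Ref. [6], and any kernel derived from a wavefunction of finite extent.

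The Yukawa kernel is not confining, since $\hat K=1/(1+\Lambda^2z^2)$. Indeed any wavefunction that produces it has an infinite mean square radius, because $\langle\xi^2\rangle\ge\int|\nabla\sqrt K|^2$ and this integral diverges at $k=0$. I will show that the flat Fermi sea cannot survive once Eq. (14) is imposed.

There is a related problem in information theory. Smith [11] used analyticity to prove that the optimal input of an amplitude limited Gaussian channel is discrete, and I borrow that idea. A $4/3$ power law for the number of its points was predicted by Abbott and Machta [12] and has recently been established [13,14]. There too, a nearly flat Gaussian mixture forces many points. The variational problem here is different, and no theorem from those papers is used.

### B. Properties of the Ground State

*For every confining kernel and every $\mu>m$, the following hold.*

1. *At any temperature, $f_q=1$ on at most finitely many spheres, one of which may be the origin.*
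2. *The ground state is unique. In it $f_N=1$ on a finite number $\mathcal N$ of concentric shells, and $f_N=0$ elsewhere. The innermost shell may be a ball.*
3. *If $\ell$ is chosen so that $h\int_{|k|<\ell/2}K>1$, then $\mathcal N\ge R/(12h\ell)$.*
4. *The entropy density vanishes as $T\to0$ at fixed $\mu$.*

The Fourier transforms of $\rho$ and $\nu$ are bounded. By Eq. (14), $f_q$ and $U$ are then holomorphic for imaginary parts of the momentum below $\kappa$. Restrict them to a line through the origin.

At $T=0$ the function $v=e+U-\mu$ is real analytic on this line and positive for $|x|>R$. It has finitely many zeros, so Eq. (4) determines $\rho$ almost everywhere. This proves statement 2, and shows that the maximizer is rotationally symmetric, as it also is for $T>0$. The function $1-f_q$ is real analytic and tends to one at infinity. It too has finitely many zeros, which proves statement 1. The measure $\nu$ is thus specified by finitely many radii and weights.

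For statement 3, a shell of thickness $\ell$ would contain a ball of radius $\ell/2$, and at its center $f_q$ would exceed one. All shells lie inside $R$, so $\int\rho\le4\pi R^2\ell h\,\mathcal N$. On the other hand, Eq. (6) and the convexity of $e$ give

$$\int\rho\ge\frac{\Pi_0}{\mu-m}\ge\int_{|x|<R}\Big(1-\frac{|x|}R\Big)=\frac\pi3R^3 .$$

Comparing the two bounds gives the result.

For statement 4, insert the zero temperature measure $\nu$ in Eq. (5) at temperature $\tau$:

$$0\le\Pi(\tau)-\Pi(0)\le h\tau\int\ln\big(1+e^{-|v|/\tau}\big).$$

Since $v\ne0$ almost everywhere and $v\ge e-\mu$, the integral tends to zero by dominated convergence. The maximizer at $\tau$ is also a trial state at $2\tau$. Therefore

$$h\int S(\rho/h)\le\frac{\Pi(2\tau)-\Pi(\tau)}\tau\le\frac{\Pi(2\tau)-\Pi(0)}\tau\to0 .$$

Two consequences follow. The two-step ansatz of Ref. [6] is not the ground state of the noninteracting model for the kernel used there. Also, the residual entropy found in Ref. [8] is absent for confining kernels, with no change in the counting of states.

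### C. An Explicit Solution for a Gaussian Nucleon

For the remaining derivations, $T=0$ and $K=(2\pi\sigma^2)^{-3/2}e^{-k^2/2\sigma^2}$, in units where $\sigma=1$. A shell was used as a trial form in Ref. [3]. I will show that an empty sea under one shell is the exact solution over a wide range of density.

*Let $m\ge\sigma$. The hollow shell $\rho=h\,\theta(b-r)\theta(r-a)$ is the ground state at its density whenever*

$$h\int_{a<r<b}K=1,\qquad h\int_{a<r<b}r^2K\le3 .\tag{15}$$

Put $\nu$ at the origin, so that $U=Ae^{-r^2/2}$. Choose $A>0$ and $\mu$ so that $e+U=\mu$ at both $a$ and $b$. With $s=r^2$, the derivative $d(e+U)/ds$ has the sign of $e^{s/2}(s+m^2)^{-1/2}-A$. This expression increases with $s$ for $m\ge1$. Hence $e+U<\mu$ exactly inside the shell, which is Eq. (4). The first condition in Eq. (15) is $f_q(0)=1$, which is Eq. (3).

To check admissibility, expand the angular average of the Gaussian:

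$$1-f_q(k)=e^{-k^2/2}\sum_{j\ge0}\frac{c_jk^{2j}}{(2j+1)!},\qquad c_j=\int r^{2j}K\,(1-\rho).$$

Equation (15) says that $c_0=0$ and $c_1\ge0$. For $j\ge2$, subtract from $s^j$ the straight line that meets it at $s=a^2$ and $s=b^2$. This line has a slope $\beta>0$. By convexity the difference has the same sign as $1-\rho$, so $c_j>\beta c_1\ge0$. Thus $f_q<1$ for all $k\ne0$, and the proof is complete.

The family begins with the saturated Fermi ball, $a=0$, and its density increases with $a$. It ends when $c_1=0$, since for $c_1<0$ the quark occupation would exceed one near the origin.

At large $N_c$ the shell becomes thin. At radius $r$ it has $\int\rho=1/K(r)$ and $c_1=3-r^2$. Restoring units, the energy density and pressure are

$$\epsilon=N_cn_B\sqrt{m^2+2\sigma^2\ln\frac{n_B}{n_s}},\qquad\frac P\epsilon=\frac{\sigma^2}{m^2+2\sigma^2\ln(n_B/n_s)},\tag{16}$$

for $n_s<n_B\le e^{3/2}n_s$, where $n_s=4\sigma^3/(2\pi)^{3/2}$. The ratio $P/\epsilon$ is of order one as soon as the quarks saturate. For $\sigma=200$ MeV, this large $N_c$ range extends from about 1.7 to 7.4 times nuclear density, which spans the densities of neutron star cores.

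### D. The Gaussian Fermi Sea at High Density

*Fix $N_c$, $m>0$ and $0<\delta<1/2$. There are constants $c,C>0$ such that, for all large $R$, in the zone $\delta R\le|k|\le(1-\delta)R$,*

$$0\le1-f_q(k)\le\exp(-cR^{2/3}).\tag{17}$$

*Within this zone every shell and every gap is thinner than $CR^{-1/3}$. Consequently*

$$\mathcal N\ge cR^{4/3}.\tag{18}$$

The idea is to localize the equilibrium conditions with a broad Gaussian weight, and then show that the error made in localizing is smaller than the quantity being estimated. Below, $c$ and $C$ may change from line to line, and $\|\cdot\|$ is the $L^1$ norm.

Write $u=1-f_q=K*(1-\rho)$, $W=\mu-e$ and $v=U-W$. Equations (3) and (4) imply

$$u\,\nu=0,\qquad(1-\rho)v\ge|v|,\qquad|1-\rho|\le h .\tag{19}$$

Since $D[\nu]=\Pi$, the total weight of $\nu$ is at most $CR^4$. Pick a point in the zone and measure all momenta from it. Define

$$d=\frac{\delta R}{20},\qquad Q=\alpha d^{1/3},\qquad t=\frac{Q^2}{d^2},$$

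where $\alpha$ is a small constant to be fixed. Let $\mathcal E$ denote any quantity bounded by $R^Ce^{-Q^2/8}$.

**A local source for $W$.** The branch points of $e$ are far away. In the complex ball of radius $4d$, $W$ is holomorphic, with $|W|\le CR$ and $|\nabla W|\le C$. Define

$$w(x)=\int_{|\eta|\le d}d^3\eta\,K(\eta)\,W(x+i\eta)\qquad(|x|\le2d),$$

and $w=0$ elsewhere. This function is real. On its support $w=W+O(1)$ and $W\ge cR$, so $w\ge1$ there.

For $|y|\le d$, $K*w(y)$ is an integral of $W(y+\xi+i\eta)$ with weight $K(\xi)K(\eta)$, over a region containing the ball $\xi^2+\eta^2\le d^2$. On this ball the weight is invariant under a change of phase of $\xi+i\eta$, and the mean value property replaces the integrand by $W(y)$. The weight outside the ball is at most $Ce^{-d^2/4}$. Thus $|K*w-W|\le CRe^{-d^2/4}$ for $|y|\le d$. Elsewhere it is at most $C(R+|y|)$. It follows that

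$$\big\|e^{-ty^2/2}(K*w-W)\big\|\le\mathcal E .\tag{20}$$

**Localization.** Let $g=\nu-w\,d^3x$, whose total variation is at most $CR^4$. Define

$$\chi(x)=e^{-tx^2/2(1+t)},\qquad G=K*(\chi g),\qquad V(y)=(1+t)^{-3/2}e^{-ty^2/2}(K*g)(y).$$

Completing the square gives $V(y)=H((1+t)y)$, where $H=K_t*G$ and $K_t$ is the normalized Gaussian of variance $t$. So $V$ differs from $G$ by a slight smoothing and a slight dilation. These obey

$$\|H-G\|\le\sqrt{3t}\,\|\nabla G\|,\qquad\|V-H\|\le t\,\big\||y|\nabla H\big\|\le2td\,\|\nabla G\|+\mathcal E .$$

In the last step the region $|y|>2d$ contributes $\mathcal E$. To see this, write $H=K_{1+t}*(\chi g)$. Sources with $|x|\le d$ are suppressed by the Gaussian tail at distance $d$. Sources with $|x|>d$ have $(1+|x|)\chi\le Cd\,e^{-Q^2/4}$.

Next I use an inequality of Bernstein type. Take a Schwartz function $\psi$ whose Fourier transform is one for $|\omega|\le1$ and zero for $|\omega|\ge2$, and let $\psi_Q(x)=Q^3\psi(Qx)$. Then

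$$\nabla G=\nabla\psi_Q*G+(\nabla K-\psi_Q*\nabla K)*(\chi g).$$

The first kernel has norm $CQ$. The Fourier transform of the second vanishes for $|\omega|\le Q$ and has a Gaussian tail. Its $L^1$ norm is bounded by a constant times the $L^2$ norm of $(1-\nabla_\omega^2)$ acting on that transform, and hence by $Ce^{-Q^2/4}$. Therefore $\|\nabla G\|\le CQ\|G\|+\mathcal E$.

Combining these estimates,

$$\|V-G\|\le C\frac{Q^3}d\|G\|+\mathcal E=C\alpha^3\|G\|+\mathcal E .$$

The constant multiplying $\alpha^3$ depends only on $\psi$. Since $\|G\|\le\|V\|+\|V-G\|$, we can fix $\alpha$ so small that

$$h\|V-G\|\le\tfrac12\|V\|+\mathcal E .\tag{21}$$

**The equilibrium conditions.** We have $K*g=v+W-K*w$. Equations (19) and (20) then give

$$\int(1-\rho)V\ge\|V\|-\mathcal E,\qquad\int(1-\rho)G=\int u\chi\,dg=-\int u\chi w .$$

Subtracting and using Eq. (21),

$$\|V\|+\int u\chi w\le h\|V-G\|+\mathcal E\le\tfrac12\|V\|+\mathcal E .$$

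Since $u\chi w\ge0$, and $\chi w\ge1/2$ on the unit ball, the integral of $u$ over that ball is at most $\mathcal E$. Also $0\le u\le1$ and $|\nabla u|\le Ch$, so $u(0)^4\le\mathcal E$. As $Q^2$ is proportional to $R^{2/3}$, this proves Eq. (17).

**The thickness of the shells.** Apply Eq. (17) with $\delta/2$ in place of $\delta$, and write its right side as $e^{-L}$. A Gaussian integral gives

$$\int(1-\rho)\,e^{-x^2/4+i\omega\cdot x}=2^{3/2}e^{\omega^2}\int u\,e^{-x^2/2+2i\omega\cdot x}.$$

The modulus of this is at most $Ce^{\omega^2-L}$, because the region outside the larger zone has Gaussian weight at most $e^{-cR^2}$. Taking $q=\sqrt{L/8}$ and integrating over $|\omega|\le2q$,

$$\Big|\int(1-\rho)\,e^{-x^2/4}\psi_q\Big|\le Cq^3e^{-L/2}\to0 .$$

Suppose that $\rho$ is constant on a ball of radius $\ell$ about our point. There $|1-\rho|\ge1$, and $\int\psi=1$. The left side is then at least $1-o(1)-2h\int_{|x|>q\ell}|\psi|$. Hence $q\ell\le C$, or $\ell\le CR^{-1/3}$. The zone has radial width $(1-2\delta)R$, and Eq. (18) follows.

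### E. The Phase Diagram

For the Yukawa kernel, cold matter has two phases. For any confining kernel, $\mathcal N$ is finite at each $\mu$ but grows without bound. The topology of the nucleon Fermi surface therefore changes infinitely many times as the density rises.

The limits of low temperature and high density do not commute. At $T=0$, $(\rho-1)^2\ge1$ everywhere, however high the density. At any fixed $T>0$, Eq. (10) shows that the mean of $(\rho-1)^2$ over the sea vanishes at least as fast as $1/R$. For confined quarks, the $1/N_c^3$ plateau is thus an average over many thin shells, or the result of their thermal broadening.

### F. Conclusions

The exactly flat quark sea, the $1/N_c^3$ plateau at zero temperature and its residual entropy all disappear for nucleons with exponentially localized quarks. The high density equation of state and the filling of the quark sea on average hold for every kernel of finite variance. For a Gaussian nucleon with $m\ge\sigma$, the phase that follows saturation is a hollow shell with a stiff equation of state.

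These results concern the Idylliq model, in which nucleons are rigid and free, and the quark Pauli principle is imposed only on mean occupations. They do not cure the singular sound velocity at $T=0$, and the finite velocity given by Eq. (13) need not be below that of light. I have also not proved an upper bound matching Eq. (18).

Several questions remain. Is the exponent $4/3$ exact, as it is for the Gaussian channel? How many shells survive nucleon interactions? The hyperon thresholds studied in Ref. [9] rest on the Yukawa plateau. How do they move when the interior of the nucleon sea is empty?
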